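\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Kahler}{K\"ahler}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\large\bf Optimal bounds on canonical normalisation\\
effects in Yukawa matrices}\\
\bigskip\bigskip
{\bf Abstract}
\end{center}
Canonical normalisation of the kinetic terms changes the mixing angles
predicted by a family symmetry. The change is usually estimated by
expanding in the \Kahler{} corrections or in fermion mass ratios. We bound
it without either expansion, for any number of generations and any texture.
For a single Yukawa matrix we find in closed form the largest possible
rotation of the heavy states, beyond the shift common to both members of a
doublet. The bound is attained, and it holds up to the point at which mass
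levels can cross. It gives two-sided limits on the mixing angles which are
optimal to first order in the mass ratios, to all orders in the \Kahler{}
corrections. We then ask whether all quark mixing can come from canonical
normalisation of diagonal Yukawa matrices, as King and Peddie suggested.
For representative three generation data, including the CP phase, this is
impossible if the eigenvalues of every \Kahler{} metric lie within a factor
75 of one another, and possible if a factor 105 is allowed. The obstruction
comes from $V_{td}$. For normally ordered Majorana neutrinos with $m_1=0$,
generating $\theta_{13}$ from zero needs a factor 5.1.
\end{titlepage}

\section{Introduction}
\label{sec:intro}

A broken family symmetry offers an explanation of the pattern of quark and
lepton masses and mixings \cite{FN}. What such a symmetry constrains most
tightly is the Yukawa matrix $Y^0$ in the superpotential. The fields which
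break the symmetry also enter the \Kahler{} potential \cite{LNS,DPS}, so the
matrix which is measured is
\begin{equation}
  \label{eq:AYB}
  Y = A\,Y^0 B ,
\end{equation}
where the non-unitary matrices $A$ and $B$ bring the kinetic terms of the
left- and right-handed fields to canonical form. A model seldom fixes $A$
and $B$. At best it says how far from universal the kinetic terms are. To
test the model one needs to know how far the mixing angles can move, given
only this information.

King and Peddie \cite{KP} showed in a two generation $SU(3)$ model that
eq.~(\ref{eq:AYB}) can change the order of magnitude of a Yukawa element.
They also suggested that all quark mixing might arise in this way from
diagonal $Y^0$. Espinosa and Ibarra \cite{EI} and King, Peddie, Ross,
Velasco-Sevilla and Vives \cite{KPRVV} then found that, for hierarchical
masses, most of the change is common to the up and down sectors and cancels
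in the CKM matrix. Their triangular decompositions show that the remaining
rotations are suppressed by mass ratios. Ref.~\cite{EI} contains an exact
relation between the two CKM matrices, but the matrices in it are evaluated
by an expansion in mass ratios, and the conclusions of both papers are order
of magnitude estimates. For leptons, formulae linear in the \Kahler{}
corrections show that the effects can be sizeable \cite{AKM,CFRS}. The
question has returned with modular symmetries, where the corrections need
not be small \cite{CRR}, and a recent fit uses a \Kahler{} metric whose
eigenvalues differ by a factor of several hundred \cite{FM}.

Transformations of the form (\ref{eq:AYB}) are also studied in numerical
analysis. Eisenstat and Ipsen \cite{EIp} and Li \cite{Li} bound the rotation
of singular vectors and subspaces in terms of relative gaps, and Li and
Stewart \cite{LS} distinguish the r\^oles of the left and right factors. We
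know of no determination, in either literature, of the largest possible
effect at given condition numbers of $A$ and $B$.

In this paper we determine it. We take from refs.~\cite{EI,KPRVV} the idea
of comparing the physical heavy states with the image under $A$ of the heavy
states of $Y^0$. Our main result, eqs.~(\ref{eq:tau}), (\ref{eq:main}) and
(\ref{eq:mainangle}), is {\em the exact maximum of the angle between them}.
It follows from two inequalities which feed the left-handed rotation into
the right-handed one and back again, and which can be saturated together.
The result turns the estimates of refs.~\cite{EI,KPRVV} into inequalities
with best possible leading coefficients. Because it remains valid for very
non-universal metrics, it also lets us locate the point at which the
scenario of ref.~\cite{KP} becomes possible with three generations.

Section~\ref{sec:cn} defines the size of a \Kahler{} correction and collects
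the geometry we need. The bound for one Yukawa matrix is derived and shown
to be optimal in section~\ref{sec:single}. It is applied to quark and lepton
mixing in section~\ref{sec:mixing}, and to diagonal Yukawa matrices in
section~\ref{sec:origin}. Section~\ref{sec:concl} contains our conclusions,
and an explicit three generation example is given in the appendix.

\section{Canonical normalisation and family space}
\label{sec:cn}

\subsection{The size of a \Kahler{} correction}

After family symmetry breaking, the quark sector with $n$ generations has
\begin{align}
  W &= Q^T Y_u^0\, u^c H_u + Q^T Y_d^0\, d^c H_d , \nonumber\\
  K &= Q^\dag K_Q Q + u^{c\dag} K_u u^c + d^{c\dag} K_d d^c .
\end{align}
We write each metric as $K_X=P_X^\dag P_X$ and pass to the fields $P_XX$.
This gives $Y_f=AY_f^0B_f$ for $f=u,d$, with $A=(P_Q^{-1})^T$ and
$B_f=P_f^{-1}$. Rescaling a Higgs field gives an overall factor, which we
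drop. Nothing below depends on supersymmetry.

The condition number of a positive matrix is the ratio of its largest to its
smallest eigenvalue. Our only assumption on $K_X$ is that its condition
number is at most $\kappa_X$. The same then holds for $AA^\dag$ with
$\kappa_Q$, and for $B_f^\dag B_f$ with $\kappa_f$. With each $\kappa$ we
associate an angle $0\le\gamma<\pi/2$,
\begin{equation}
  \label{eq:gamma}
  \sin\gamma=\frac{\kappa-1}{\kappa+1},\qquad
  \tan\gamma=\frac{\kappa-1}{2\sqrt\kappa}.
\end{equation}
The assumption says that $K_X\propto 1+\Delta K_X$ with
$\norm{\Delta K_X}\le\sin\gamma_X$, where the norm of a matrix is its
largest singular value. So $\sin\gamma_X$ is the fractional size of the
correction.

\subsection{Angles between subspaces}

For subspaces $S,T$ of family space $\mathbb{C}^n$, let $\angle(S,T)\le\pi/2$
be the largest angle which a vector of $S$ makes with $T$. We use some
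standard facts \cite{SS}. The angle obeys the triangle inequality. For equal
dimensions it is symmetric, and $\sin\angle(S,T)=\norm{\Pi_S-\Pi_T}$, where
$\Pi_S$ is the orthogonal projector on $S$. If $E$ is spanned by the last
$n-k$ basis vectors, any subspace of the same dimension at an angle less
than $\pi/2$ from $E$ is the graph of a $k\times(n-k)$ matrix $Z$:
\begin{equation}
  \label{eq:graph}
  \Gamma(Z)=\left\{\begin{pmatrix}Zh\\ h\end{pmatrix}:
  h\in\mathbb{C}^{n-k}\right\},\qquad
  \tan\angle(\Gamma(Z),E)=\norm{Z}.
\end{equation}

We also need the inequalities of Kantorovich and Wielandt \cite{HJ}, whose
short proofs we recall. The first says that a positive matrix $C$ with
condition number at most $\kappa$ satisfies
\begin{equation}
  \label{eq:kant}
  \angle(S,CS)\le\gamma .
\end{equation}
Indeed $C$ can be scaled so that $\norm{Cv-v}\le\norm{v}\sin\gamma$ for all
$v$. There is an explicit converse. If $S$ and $T$ have equal dimension and
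$\angle(S,T)\le\gamma$, then
\begin{equation}
  \label{eq:C}
  C(S,T)=1+\Pi_T-\Pi_S
\end{equation}
has its eigenvalues between $1-\sin\gamma$ and $1+\sin\gamma$, so it is
positive with condition number at most $\kappa$. It acts on $S$ as $\Pi_T$,
so it maps $S$ onto $T$.

Wielandt's inequality says that if $AA^\dag$ has condition number at most
$\kappa$, then
\begin{equation}
  \label{eq:wiel}
  \frac{1}{\sqrt\kappa}\tan\frac{\angle(S,T)}{2}\le
  \tan\frac{\angle(AS,AT)}{2}\le\sqrt\kappa\,\tan\frac{\angle(S,T)}{2}.
\end{equation}
To see this, take a unit vector $v\in S$ and a nearest unit vector $w\in T$,
with $v^\dag w=\cos\theta$. The vectors $a=A(v+w)$ and $b=A(v-w)$ obey
$\norm{b}/\norm{a}\le\sqrt\kappa\tan(\theta/2)$. The angle $\theta'$ between
the lines through $a+b$ and $a-b$ obeys
$\cos\theta'\ge(\norm{a}^2-\norm{b}^2)/(\norm{a}^2+\norm{b}^2)$, that is,
$\tan(\theta'/2)\le\norm{b}/\norm{a}$. This is the upper bound, and the
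lower one follows on using $A^{-1}$. For two lines, equality is reached by
rescaling the direction $v-w$ by $\kappa^{\pm1/2}$, provided that the angle
stays below $\pi/2$.

\section{A single Yukawa matrix}
\label{sec:single}

\subsection{The bound}

Consider eq.~(\ref{eq:AYB}), with the condition numbers of $AA^\dag$ and
$B^\dag B$ at most $\kappa_L$ and $\kappa_R$. Let $m_1\le\dots\le m_n$ be
the singular values of $Y$. We divide them into $k$ light and $n-k$ heavy
ones, with $m_{k+1}>0$, and work in the physical mass basis:
\begin{equation}
  Y=\begin{pmatrix}D_l&0\\0&D_h\end{pmatrix},\qquad r=\frac{m_k}{m_{k+1}} .
\end{equation}
The heavy states of either chirality then span the subspace $E$ of
eq.~(\ref{eq:graph}). We assume that
\begin{equation}
  \label{eq:gap}
  r\sqrt{\kappa_L\kappa_R}<1 .
\end{equation}
Multiplying by a matrix rescales each ordered singular value by a factor
lying between the extreme singular values of that matrix. Hence the singular
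values of $Y^0$ obey $m^0_k/m^0_{k+1}\le r\sqrt{\kappa_L\kappa_R}<1$. The
subspaces $E_L^0$ and $E_R^0$ spanned by the $n-k$ heavy left and right
singular vectors of $Y^0$ are therefore well defined. They vary continuously
with $Y^0$ while this gap stays open.

With $p=\tan\gamma_L$ and $q=\tan\gamma_R$, define
\begin{equation}
  \label{eq:tau}
  \tau=\frac{2(q+rp)}{1-r^2+\sqrt\Delta},\qquad
  \sigma=\frac{2(p+rq)}{1-r^2+\sqrt\Delta},
\end{equation}
where
\begin{align}
  \Delta&=(1-r^2)^2-4r(p+rq)(q+rp)\nonumber\\
  &=\Bigl(1-r\sqrt{\kappa_L\kappa_R}\Bigr)
    \Bigl(1-\frac{r}{\sqrt{\kappa_L\kappa_R}}\Bigr)
    \Bigl(1+r\sqrt{\frac{\kappa_L}{\kappa_R}}\Bigr)
    \Bigl(1+r\sqrt{\frac{\kappa_R}{\kappa_L}}\Bigr)
\end{align}
is positive by eq.~(\ref{eq:gap}). We shall show that {\em for all such $A$
and $B$}
\begin{equation}
  \label{eq:main}
  AE_L^0=\Gamma(D_lZD_h^{-1})\quad\mbox{for some $Z$ with}\quad
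  \norm{Z}\le\tau .
\end{equation}
In particular
\begin{equation}
  \label{eq:mainangle}
  \angle(AE_L^0,E)\le\delta,\qquad\tan\delta=r\tau ,
\end{equation}
{\em and for every $Y$ there are $A$ and $B$ which give equality.}

\subsection{Derivation}

We first note what the numbers in eq.~(\ref{eq:tau}) mean. Direct
substitution gives $1+r\sigma\tau=2(1-r^2)/(1-r^2+\sqrt\Delta)$. So
$r\sigma\tau<1$, and
\begin{equation}
  \label{eq:alg}
  \tau-r\sigma=q\,(1+r\sigma\tau),\qquad\sigma-r\tau=p\,(1+r\sigma\tau).
\end{equation}
Putting $\tan\delta'=r\sigma$ and using the addition formula for the
tangent, these become
\begin{equation}
  \label{eq:fixed}
  \arctan\tau=\gamma_R+\delta',\qquad\arctan\sigma=\gamma_L+\delta .
\end{equation}
Since $\tan\delta\tan(\gamma_L+\delta)=r\sigma\tau<1$, we have
$\delta<\pi/4$.

A non-unitary matrix and its inverse adjoint carry a subspace to different
places. There are thus four images of the heavy states of $Y^0$:
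\begin{equation}
  X_L=AE_L^0,\quad\tilde X_L=(A^\dag)^{-1}E_L^0,\quad
  X_R=B^\dag E_R^0,\quad\tilde X_R=B^{-1}E_R^0 .
\end{equation}
Because $Y^0E_R^0=E_L^0$ and $Y^{0\dag}E_L^0=E_R^0$, they form a closed
cycle:
\begin{equation}
  \label{eq:cycle}
  X_L=Y\tilde X_R=AA^\dag\tilde X_L,\qquad
  X_R=Y^\dag\tilde X_L=B^\dag B\,\tilde X_R .
\end{equation}
Let $\alpha=\angle(X_L,E)$ and $\beta=\angle(X_R,E)$. By
eq.~(\ref{eq:kant}), $\angle(\tilde X_R,E)\le\beta+\gamma_R$. If this is
less than $\pi/2$, then
\begin{equation}
  \label{eq:Z}
  \tilde X_R=\Gamma(Z),\qquad\norm{Z}\le\tan(\beta+\gamma_R),\qquad
  X_L=Y\tilde X_R=\Gamma(D_lZD_h^{-1}).
\end{equation}
The same argument applies with left and right exchanged, so
\begin{equation}
  \label{eq:loop}
  \tan\alpha\le r\tan(\beta+\gamma_R),\qquad
  \tan\beta\le r\tan(\alpha+\gamma_L),
\end{equation}
each inequality holding when the argument on its right is below $\pi/2$. By
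eq.~(\ref{eq:fixed}), both are equalities at $\alpha=\delta$,
$\beta=\delta'$.

The inequalities (\ref{eq:loop}) alone still allow large angles, which we
exclude by continuity. The unitary factors in the polar decompositions of
$A$ and $B$ can be absorbed in $Y^0$ without changing the four subspaces, so
we may take $A$ and $B$ positive. Keep $Y$ fixed and use $A^t$, $B^t$ and
$Y^0(t)=A^{-t}YB^{-t}$ for $0\le t\le1$. The gap of $Y^0(t)$ stays open, so
$\alpha(t)$ and $\beta(t)$ are continuous. They vanish at $t=0$.

Let $\delta_1,\delta_1'>0$ and $\tau_1$ be the values of $\delta,\delta'$
and $\tau$ obtained by increasing each of $r$, $\gamma_L$ and $\gamma_R$
slightly, while preserving eq.~(\ref{eq:gap}). Suppose that
$\alpha(t)\le\delta_1$ and $\beta(t)\le\delta_1'$. Then
$\beta(t)+\gamma_R<\arctan\tau_1$ by eq.~(\ref{eq:fixed}), and
eq.~(\ref{eq:loop}) gives the strict inequality $\alpha(t)<\delta_1$.
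Likewise $\beta(t)<\delta_1'$. The set of such $t$ is therefore both closed
and open in $[0,1]$. It contains $t=0$, so it contains $t=1$. Removing the
small increases gives $\beta\le\delta'$, and eq.~(\ref{eq:main}) follows
from eqs.~(\ref{eq:fixed}) and (\ref{eq:Z}).

\subsection{Metrics which saturate the bound}
\label{sec:sat}

The cycle can be run backwards. Suppose that positive matrices $A,B$, within
the allowed condition numbers, and $(n-k)$-dimensional subspaces
$\tilde X_L,\tilde X_R$ satisfy
\begin{equation}
  \label{eq:back}
  Y\tilde X_R=A^2\tilde X_L,\qquad Y\tilde X_L=B^2\tilde X_R .
\end{equation}
Suppose also that they are joined to $A=B=1$, $\tilde X_L=\tilde X_R=E$ by a
continuous family of such solutions. Then $Y^0=A^{-1}YB^{-1}$ maps
$B\tilde X_R$ to $A\tilde X_L$, and $Y^{0\dag}$ maps it back. So the
projector on $A\tilde X_L$ commutes with $Y^0Y^{0\dag}$, and hence with the
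projector on $E_L^0$. The trace of the product of these two projectors is a
continuous integer, equal to $n-k$ at the start of the family. We conclude
that $E_L^0=A\tilde X_L$, so that
\begin{equation}
  \label{eq:back2}
  AE_L^0=Y\tilde X_R .
\end{equation}

Now let $N$ be the $k\times(n-k)$ matrix whose only non-zero entry is a
$\pm1$ linking the states $k$ and $k+1$. Choose $\tilde X_R=\Gamma(\tau N)$
and $\tilde X_L=\Gamma(\sigma N)$, so that $Y\tilde X_R=\Gamma(r\tau N)$ and
$Y\tilde X_L=\Gamma(r\sigma N)$. By eq.~(\ref{eq:fixed}),
$\angle(\tilde X_L,Y\tilde X_R)=\gamma_L$ and
$\angle(\tilde X_R,Y\tilde X_L)=\gamma_R$. Therefore
\begin{equation}
  \label{eq:extremal}
  A^2=C(\tilde X_L,Y\tilde X_R),\qquad B^2=C(\tilde X_R,Y\tilde X_L)
\end{equation}
are allowed and solve eq.~(\ref{eq:back}). Scaling $\gamma_L$ and $\gamma_R$
to zero supplies the continuous family. Eq.~(\ref{eq:back2}) now gives
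equality in eq.~(\ref{eq:mainangle}). If $\kappa_L=\kappa_R$, then $A=B$ is
real and symmetric, so the bound is also optimal for Majorana masses, for
which $B=A^T$.

The range (\ref{eq:gap}) cannot be enlarged either. If
$r\sqrt{\kappa_L\kappa_R}>1$, let $A$ and $B$ differ from the identity only
by $A_{kk}=\kappa_L^{-1/2}$ and $B_{kk}=\kappa_R^{-1/2}$. The state $k$ is
then among the heavy states of $Y^0$, and $\angle(AE_L^0,E)=\pi/2$.

Since two Yukawa matrices share the same $A$, we also need to know what can
be reached when $A$ is prescribed. Assume $\delta'\le\gamma_R$ and put
\begin{equation}
  \label{eq:inner}
  \tau_-=\tan(\gamma_R-\delta'),
\end{equation}
to be compared with $\tau=\tan(\gamma_R+\delta')$. Then {\em for every
allowed $A$, every $Z$ with $\norm{Z}\le\tau_-$ occurs in
eq.~(\ref{eq:main}) for some allowed $B$.} To prove this, take $A$ positive
as before, and set $\tilde X_R=\Gamma(Z)$ and
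$\tilde X_L=A^{-2}Y\tilde X_R$. The angles which $Y\tilde X_R$, $\tilde X_L$
and $Y\tilde X_L$ make with $E$ are in turn at most $\delta$,
$\gamma_L+\delta$ and $\delta'$. Hence
$\angle(\tilde X_R,Y\tilde X_L)\le\gamma_R$, and
$B^2=C(\tilde X_R,Y\tilde X_L)$ is allowed and solves eq.~(\ref{eq:back}).
The continuous family comes from $A^t$ and $tZ$.

At fixed $\kappa_L$ and $\kappa_R$, both $\tau$ and $\tau_-$ equal
$\tan\gamma_R+\mathcal{O}(r)$, and
\begin{equation}
  \label{eq:expand}
  \tan\delta=r\tan\gamma_R+r^2\,\frac{\tan\gamma_L}{\cos^2\gamma_R}
  +\mathcal{O}(r^3).
\end{equation}
The first term is the mass ratio suppression found in
refs.~\cite{EI,KPRVV}, with its largest possible coefficient.

\section{Mixing angles after canonical normalisation}
\label{sec:mixing}

\subsection{Any number of generations}

The mixing matrix is $V=U_u^\dag U_d$, where the columns of $U_f$ are the
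left singular vectors of $Y_f$ in order of increasing mass. Conventions
which replace $V$ by $V^*$ change none of our results. Let $\Theta_k$ be the
angle between the $n-k$ heaviest up-type and the $n-k$ heaviest down-type
doublet states. Then $\sin\Theta_k$ is the norm of the upper right
$k\times(n-k)$ block of $V$. We define $V^0$ and $\Theta_k^0$ in the same
way from the superpotential.

Assume eq.~(\ref{eq:gap}) in both sectors, and let $\delta_f$ and $\tau_f$
be evaluated with $\kappa_L=\kappa_Q$, $\kappa_R=\kappa_f$ and the mass
ratio $r_f$ of sector $f$. By eq.~(\ref{eq:mainangle}), the angle
$\Phi=\angle(AE^0_{L,d},AE^0_{L,u})$ differs from $\Theta_k$ by at most
$\delta_u+\delta_d$. It is related to $\Theta_k^0$ by eq.~(\ref{eq:wiel}).
Therefore
\begin{equation}
  \label{eq:mix}
  \frac{1}{\sqrt{\kappa_Q}}\tan\frac{\Theta_k-\delta_u-\delta_d}{2}
  \le\tan\frac{\Theta_k^0}{2}\le
  \sqrt{\kappa_Q}\,\tan\frac{\Theta_k+\delta_u+\delta_d}{2}.
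\end{equation}
Apart from the $\kappa$'s, the limits involve only measurable quantities. As
$Y^0=A^{-1}YB^{-1}$ is a transformation of the same kind, eq.~(\ref{eq:mix})
also holds with $\Theta_k$ and $\Theta_k^0$ exchanged, if $\delta_f$ is
computed from the mass ratios of the superpotential.

The corner element $V_{1n}$ needs the finer information in
eq.~(\ref{eq:main}). We take $k=1$ in the up sector and $k=n-1$ in the down
sector, and define $\delta_f$, $\tau_f$ and $\Phi$ accordingly. Now
$E^0_{L,u}$ is a hyperplane, $E^0_{L,d}$ is a line, and
$\sin\angle(E^0_{L,d},E^0_{L,u})=|V^0_{1n}|$. Writing
$AE^0_{L,f}=\Gamma(W_f)$ in the mass basis of sector $f$, we have
\begin{equation}
  \label{eq:overlap}
  \sin\Phi=\frac{\left|\begin{pmatrix}1&-W_u\end{pmatrix}V
  \begin{pmatrix}W_d\\1\end{pmatrix}\right|}
  {\sqrt{(1+\norm{W_u}^2)(1+\norm{W_d}^2)}} .
\end{equation}
By eq.~(\ref{eq:main}) and the Cauchy--Schwarz inequality, the numerator
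differs from $|V_{1n}|$ by at most
\begin{equation}
  \label{eq:xi}
  \xi=\tau_d\Bigl(\sum_{j<n}|V_{1j}|^2\frac{m_{d_j}^2}{m_{d_n}^2}\Bigr)^{1/2}
  +\tau_u\Bigl(\sum_{i>1}|V_{in}|^2\frac{m_{u_1}^2}{m_{u_i}^2}\Bigr)^{1/2}
  +\tan\delta_u\tan\delta_d .
\end{equation}
So the limits on $|V^0_{1n}|$ are given by
\begin{gather}
  (|V_{1n}|-\xi)\cos\delta_u\cos\delta_d\le\sin\Phi\le|V_{1n}|+\xi,
  \nonumber\\
  \frac{1}{\sqrt{\kappa_Q}}\tan\frac{\Phi}{2}\le
  \tan\frac{\arcsin|V^0_{1n}|}{2}\le\sqrt{\kappa_Q}\,\tan\frac{\Phi}{2}.
  \label{eq:corner}
\end{gather}
Those on $|V^0_{n1}|$ follow by exchanging $u$ with $d$ and $V$ with
$V^\dag$.

These limits cannot be improved at first order in the mass ratios. Fix the
$\kappa$'s, with $\kappa_u,\kappa_d>1$, and suppose that all the angles
involved stay between $0$ and $\pi/2$. The result stated after
eq.~(\ref{eq:inner}) holds for every $A$. We may therefore choose $Z_u$ and
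$Z_d$ first, and then choose $A$ to saturate eq.~(\ref{eq:wiel}), acting
only in the plane which contains the angle $\Phi$. For eq.~(\ref{eq:mix}),
let $V$ be a rotation of the states $k$ and $k+1$, and take
$Z_f=\pm\tau_{-,f}N$. Either limit is then reached with $\delta_f$ replaced
by $\arctan(r_f\tau_{-,f})=\delta_f-\mathcal{O}(r_f^2)$. For
eq.~(\ref{eq:corner}), with any $V$, take the $Z_f$ of norm $\tau_{-,f}$
which saturate the Cauchy--Schwarz inequalities, with phases aligned or
opposed to $V_{1n}$. Either limit is reached up to terms of second order in
$r_u,r_d$. If $\kappa_Q=1$, eq.~(\ref{eq:extremal}) has $A=1$ in both
sectors, and eq.~(\ref{eq:mix}) is optimal to all orders. For general
$\kappa_Q$ we do not claim that the second order terms are optimal.

\subsection{The quark sector}

For three generations $\cos\Theta_1=|V_{ud}|$ and $\cos\Theta_2=|V_{tb}|$.
Together with $|V_{ub}|$ and $|V_{td}|$ these fix all nine moduli by
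unitarity. For numerical statements we use the benchmark
\begin{gather}
  m_u:m_c:m_t=1:500:135000,\qquad m_d:m_s:m_b=1:20:1060,\nonumber\\
  s_{12}=0.225,\quad s_{23}=0.042,\quad s_{13}=0.0037,\quad
  \delta_{\rm CP}=66^\circ
  \label{eq:data}
\end{gather}
in the standard parametrisation. These are rounded values at the electroweak
scale (for the masses see ref.~\cite{HZ}). In a particular model one should
use the values at the scale of family symmetry breaking.
Table~\ref{tab:ckm} shows the limits for \Kahler{} corrections of up to
$20\%$. A superpotential which predicts a value outside one of these
intervals cannot be rescued by any corrections of that size.

\begin{table}[htbp]
  \centering
  \begin{tabular}{|c|c|c|c|}
    \hline
    Quantity & Physical value & $\delta_u+\delta_d$ or $\xi$ &
    Superpotential value\\
    \hline
    $\Theta_1$ & $0.2270$ & $0.0112$ & $0.176$ -- $0.292$\\
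    $\Theta_2$ & $0.0422$ & $0.0047$ & $0.030$ -- $0.058$\\
    $|V_{ub}|$ & $0.00370$ & $0.00092$ & $0.0022$ -- $0.0057$\\
    $|V_{td}|$ & $0.00864$ & $0.00067$ & $0.0065$ -- $0.0115$\\
    \hline
  \end{tabular}
  \caption{Limits from eqs.~(\ref{eq:mix}) and (\ref{eq:corner}) for
  $\kappa_Q=\kappa_u=\kappa_d=1.5$, that is, $\sin\gamma=0.2$. The intervals
  are rounded outwards.}
  \label{tab:ckm}
\end{table}

In the $SU(3)$ model of ref.~\cite{KP}, with expansion parameter $\epsilon$,
one has $\gamma=\mathcal{O}(\epsilon)$ and $r=\mathcal{O}(\epsilon^2)$, so
$\delta=\mathcal{O}(\epsilon^3)$. If both sectors have that texture, then
$\Theta^0=\mathcal{O}(\epsilon^2)$, and eq.~(\ref{eq:mix}) gives
$\Theta=\Theta^0+\mathcal{O}(\epsilon^3)$. The growth of the off-diagonal
Yukawa element found there does not reach the mixing angle, in agreement
with refs.~\cite{EI,KPRVV}.

\subsection{The lepton sector}

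For leptons $Y_e=AY_e^0B_e$, and the light Majorana mass matrix is
$M=AM^0A^T$. In a see-saw model the metric of the right-handed neutrinos
cancels from $M$ \cite{KPRVV}. Eqs.~(\ref{eq:mix}) and (\ref{eq:corner})
apply to the lepton mixing matrix $U$, with $\kappa_R=\kappa_L$ in the
neutrino sector.

As an example, let the superpotential give $U^0_{e3}=0$, as for
tri-bimaximal mixing. Take normal ordering, so that $r=m_2/m_3$, and neglect
$m_e/m_\mu$. For $\kappa_L<1/r$, eqs.~(\ref{eq:corner}) and (\ref{eq:alg})
give
\begin{equation}
  |U_{e3}|\le\frac{\tau}{m_3}\sqrt{|U_{e1}|^2m_1^2+|U_{e2}|^2m_2^2},\qquad
  \tan\gamma_L=\frac{(1-r)\,\tau}{1+r\tau^2}.
\end{equation}
The last expression increases with $\tau$, since $r\tau^2<1$. With $m_1=0$,
$r=0.173$, $|U_{e2}|=0.55$ and $|U_{e3}|=0.149$, we need $\tau\ge1.565$.
This means $\tan\gamma_L\ge0.909$, or
\begin{equation}
  \kappa_L\ge5.1 .
\end{equation}
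The remaining case, $\kappa_L\ge1/r\approx5.8$, satisfies this too. The
threshold is attained by eq.~(\ref{eq:extremal}) when the Majorana phase
makes $U_{e2}/U_{e3}$ real. For this spectrum, then, $\theta_{13}$ requires
a $67\%$ correction to the doublet metric. By contrast, for nearly
degenerate neutrinos a perturbative correction is enough \cite{CFRS}.

Nearly degenerate neutrinos may violate eq.~(\ref{eq:gap}). However, the
bound for the charged leptons alone determines $A$, whatever the neutrino
spectrum. Write $M$ and $M^0$ in bases where $Y_e$ and $Y_e^0$ respectively
are diagonal and ordered. If their leading principal minors are non-zero,
Gaussian elimination gives $M=TT^T$ and $M^0=T_0T_0^T$, with $T$ and $T_0$
complex and lower triangular. Keep $M$ and $M^0$ fixed, and let the ratios
of consecutive charged lepton masses tend to zero with $\kappa_L$ and
$\kappa_e$ bounded. Then the possible limits of $A$ are exactly
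\begin{equation}
  \label{eq:chol}
  A=T\,\diag(\pm1,\dots,\pm1)\,T_0^{-1}.
\end{equation}
Indeed $|\det A|$ is fixed, so $A$ and $A^{-1}$ are bounded.
Eq.~(\ref{eq:mainangle}), applied for every $k$, makes any limit lower
triangular. Then $T^{-1}AT_0$ is both triangular and complex orthogonal, and
so is a diagonal matrix of signs. Conversely, given eq.~(\ref{eq:chol}), let
$\Lambda$ be the diagonal part of $A$ and take
$B_e=Y_e^{-1}\Lambda A^{-1}Y_e$. This tends to the identity, and
$Y_e^0=\Lambda^{-1}Y_e$ is diagonal. For three generations there are thus at
most four doublet metrics $K_L=(A^TA^*)^{-1}$ which take a given $M^0$ to a
given $M$ in this limit.

\section{Quark mixing from diagonal Yukawa matrices}
\label{sec:origin}

We now turn to the suggestion of ref.~\cite{KP}. Let $\kappa_*$ be the
smallest common bound on $\kappa_Q$, $\kappa_u$ and $\kappa_d$ for which
diagonal $Y_u^0$ and $Y_d^0$, with entries in any order, can give the masses
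and mixings of eq.~(\ref{eq:data}). We shall show that
\begin{equation}
  \label{eq:bracket}
  75<\kappa_*<105 .
\end{equation}

With only the first two generations, $\kappa=m_s/m_d=20$ would be enough for
any Cabibbo angle. One writes $Y_d=U_dD_d$ and takes $Y_d^0=1$,
$A=U_dD_d^{1/2}R$ and $B_d=R^\dag D_d^{1/2}$, with unitary $R$ and $B_u$
chosen to make $Y_u^0$ diagonal. The lower limit in eq.~(\ref{eq:bracket})
is therefore an effect of the third generation.

At $\kappa=75$, eq.~(\ref{eq:gap}) fails in the down sector, but it still
holds for $r=m_c/m_t=1/270$. Let $e$ span the heaviest left-handed state of
$Y_u^0$. All that we use of diagonality is that $e$ is also an eigenvector
of $Y_d^0Y_d^{0\dag}$. Define $x\propto Ae$ and $y\propto(A^\dag)^{-1}e$,
with $\norm{x}=1$ and $y^\dag x=1$. By eq.~(\ref{eq:kant}), $y=x+w$ with $w$
orthogonal to $x$ and $\norm{w}\le\tan\gamma_Q$.

Since $Y_d^{0\dag}e$ is proportional to $(Y_d^0)^{-1}e$, the vector
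$Y_d^\dag y$ is proportional to $B_d^\dag B_d\,Y_d^{-1}x$. The angle between
$Y_d^\dag y$ and $Y_d^{-1}x$ is therefore at most $\gamma_d$. Their scalar
product is $y^\dag x=1$, so
$\norm{Y_d^{-1}x}\,\norm{Y_d^\dag y}\le1/\cos\gamma_d$. Let $x_d,x_s,x_b$ be
the components of $x$ in the down-type mass basis, with $|x_b|=\cos\psi$.
Then $\norm{Y_d^\dag y}\ge m_b|y_b|\ge m_b(\cos\psi-\tan\gamma_Q\sin\psi)$,
and we obtain the necessary condition
\begin{equation}
  \label{eq:nec}
  \left(\frac{m_b^2}{m_d^2}|x_d|^2+\frac{m_b^2}{m_s^2}|x_s|^2+|x_b|^2
  \right)^{1/2}(\cos\psi-\tan\gamma_Q\sin\psi)\le\frac{1}{\cos\gamma_d}.
\end{equation}
On the other hand, eq.~(\ref{eq:main}) for the up sector keeps $x$ close to
the physical top direction:
\begin{equation}
  \label{eq:xd}
  \psi\le\Theta_2+\delta_u,\qquad
  |x_d|\ge\cos\delta_u\left(|V_{td}|-\frac{\tau_u}{m_t}
  \sqrt{|V_{ud}|^2m_u^2+|V_{cd}|^2m_c^2}\right).
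\end{equation}
The two requirements conflict because $|V_{td}|$ is about nine times
$m_d/m_b$.

For $\kappa=75$ we have $\tan\gamma<4.273$ and $1/\cos\gamma<4.39$.
Eq.~(\ref{eq:tau}) gives $\tau_u<4.63$, so $\delta_u<0.01715$. With
$|V_{td}|=0.008636$, $|V_{cd}|=0.22486$ and $\Theta_2=0.04218$,
eq.~(\ref{eq:xd}) gives $|x_d|>0.00477$ and $s\equiv\sin\psi<0.0594$. Using
$|x_s|^2=s^2-|x_d|^2$, the square of the first factor in eq.~(\ref{eq:nec})
is
\begin{equation}
  1+(1060^2-53^2)|x_d|^2+(53^2-1)s^2>26.5+2808\,s^2 .
\end{equation}
Since $\sqrt{a^2+b^2}\ge0.86\,a+0.51\,b$ and $\cos\psi\ge1-s^2$, the
left-hand side of eq.~(\ref{eq:nec}) is at least
\begin{equation}
  (4.42+27.0\,s)(1-4.333\,s).
\end{equation}
This is concave in $s$. It equals $4.42$ at $s=0$ and exceeds $4.47$ at
$s=0.0594$, so it is above $4.39$ throughout. Thus eq.~(\ref{eq:nec}) cannot
hold, which proves the lower limit in eq.~(\ref{eq:bracket}). The upper
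limit follows from the example in appendix~\ref{sec:example}, in which
$Y_u^0$ and $Y_d^0$ are real and diagonal.

So all three quark mixing angles and the CP phase can come from the kinetic
terms, but only if some metric has $\norm{\Delta K}>0.97$. Such a metric is
close to singular, and does not arise from a small correction to a universal
one. Larger condition numbers than this are nevertheless already used in
modular model building \cite{FM}.

\section{Conclusions}
\label{sec:concl}

We have found the exact maximum of the rotation which canonical
normalisation produces in the heavy states of a Yukawa or Majorana matrix,
beyond the shift common to a doublet. It depends only on one mass ratio and
on the condition numbers of two \Kahler{} metrics. It holds for any number
of generations, throughout the range in which the light and heavy levels
cannot cross.

The resulting limits on the mixing angles allow a superpotential to be
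tested without knowing the form of the \Kahler{} potential, given only the
size of its corrections. They are rigorous at finite mass ratios and optimal
to first order in them. Their optimal second order terms, for a
non-universal doublet metric, remain to be found.

For the benchmark of eq.~(\ref{eq:data}), a purely canonical origin of the
CKM matrix becomes possible at a condition number between 75 and 105. We
have not fixed the threshold within this interval, and its value depends on
the scale at which the quark data are taken. Nor have we constructed a
family symmetry which produces the required metrics. Any such construction
must have at least one strongly non-universal kinetic term.

\appendix

\section{Explicit metrics for diagonal Yukawa matrices}
\label{sec:example}

Let $T$ be an invertible $3\times3$ matrix. Denote the norms of its rows by
$\rho_i$, and the norms of the columns of $T^{-1}$ by $\tilde\rho_i$. With
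$\Lambda=\diag(\sqrt{\tilde\rho_i/\rho_i})$, the singular values
$s_1\ge s_2\ge s_3$ of $\Lambda T$ satisfy
$\sum s_i^2=\sum s_i^{-2}=\sum\rho_i\tilde\rho_i$. The Cauchy--Schwarz
inequality then gives
\begin{equation}
  \label{eq:scale}
  \frac{s_1}{s_3}+1+\frac{s_3}{s_1}\le\sum_i\rho_i\tilde\rho_i .
\end{equation}
Since $\sqrt{105}+1+1/\sqrt{105}>11.34$, a sum below $11.34$ implies
$s_1^2/s_3^2<105$.

Up to overall factors, the physical matrices for eq.~(\ref{eq:data}) are
$Y_u=\diag(1,500,135000)$ and $Y_d=V\diag(1,20,1060)$, where
{\small
\begin{equation}
  V=\begin{pmatrix}
  0.974352&0.224998&0.001505-0.003380i\\
  -0.224863-0.000138i&0.973485-0.000032i&0.042000\\
  0.007985-0.003291i&-0.041261-0.000760i&0.999111
  \end{pmatrix}.
\end{equation}}%
Define
\begin{equation}
  T_Q=\begin{pmatrix}1&0&0\\-4-0.5i&1&-0.0175-0.0065i\\0&0&1\end{pmatrix},
  \qquad T_f=T_QY_f ,
\end{equation}
and let $\Lambda_Q$, $\Lambda_u$ and $\Lambda_d$ be the corresponding
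rescalings. The choice
\begin{equation}
  A^{-1}=\Lambda_QT_Q,\qquad B_f=\Lambda_fT_f,\qquad
  Y_f^0=\Lambda_Q\Lambda_f^{-1}
\end{equation}
satisfies $Y_f=AY_f^0B_f$ exactly, with $Y_f^0$ diagonal and positive. The
first two entries of $Y_d^0$ come out in decreasing order. It remains to
bound the condition numbers.

The inverse of $T_Q$ is obtained by reversing the signs of its off-diagonal
entries, so the norms for $T_Q$ and $T_u$ can be read off. In the down
sector
{\small
\begin{align}
  T_d&\approx\begin{pmatrix}
  0.974&4.500&1.595-3.583i\\
  -4.122-0.487i&1.484-2.245i&17.81+6.65i\\
  0.008-0.003i&-0.825-0.015i&1059.06
  \end{pmatrix},\\
  T_d^{-1}&\approx\begin{pmatrix}
  0.0748-0.1119i&-0.2249+0.0001i&0.004049+0.001832i\\
  0.2059+0.0243i&0.0487&-0.001211+0.000354i\\
  0.0002&0.00004&0.000943
  \end{pmatrix}.
\end{align}}%
The norms are listed in table~\ref{tab:norms}. All three sums are below
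$11.34$, so all three metrics have condition number below 105.

\begin{table}[htbp]
  \centering
  \begin{tabular}{|c|c|c|c|}
    \hline
    & $\rho_i$ & $\tilde\rho_i$ & $\sum\rho_i\tilde\rho_i$\\
    \hline
    $T_Q$ & $1,\ 4.153,\ 1$ & $4.153,\ 1,\ 1.000$ & $9.31$\\
    $T_u$ & $1,\ 2569.3,\ 135000$ & $1.000,\ 0.002,\ 3.8064\times10^{-5}$
      & $11.28$\\
    $T_d$ & $6.048,\ 19.65,\ 1059.1$ & $0.2472,\ 0.2301,\ 0.004715$
      & $11.01$\\
    \hline
  \end{tabular}
  \caption{The norms entering eq.~(\ref{eq:scale}).}
  \label{tab:norms}
\end{table}

\end{document}
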